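\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator*{\colim}{colim}
\def\KK{{K\!K}}
\def\KKH{\KK^{\mathrm{naive}}}
\def\KKT{\KK^{\mathrm{top}}}
\def\EG{{\mathcal E}G}
\def\F{{\mathcal F}}
\def\V{{\mathcal V}}
\def\Hs{{\mathscr H}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\M{{\mathbb M}}
\def\Ex{{\mathbb E}}
\def\Fq{{\mathbb F}_q}

\begin{document}

\title[Comparing the Baum-Connes conjectures for $\KK$-theory]
{Sharp comparison theorems for the Baum-Connes conjecture in $\KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

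\begin{abstract}
Uuye showed that two bivariant versions of the Baum-Connes assembly map agree if $\KK(A,-)$ commutes with inductive limits. We prove that they agree for all groups and coefficients if and only if $\KK(A,-)$ commutes with direct sums, and we construct a $C^*$-algebra showing that this condition is strictly weaker. We also characterize the groups for which no condition on $A$ is needed.
\end{abstract}

\maketitle

\section{Introduction}
The Baum-Connes assembly map \cite{BCH} relates the $K$-theory of a reduced crossed product $B\rtimes G$ to the proper actions of $G$. To study the groups $\KK_*(A,B\rtimes G)$ in the same way, Uuye \cite{Uu} considers two assembly maps,
\begin{align*}
\beta^{A,B}_G&:\KKH_*(G;A,B)\to\KK_*(A,B\rtimes G),\\
\mu^{A,B}_G&:\KKT_*(G;A,B)\to\KK_*(A,B\rtimes G).
\end{align*}
The first is modelled on \cite{BCH} and the second on the work of Meyer and Nest \cite{MN}. They are related by a comparison map $\nu^{A,B}_G$ with $\beta=\mu\circ\nu$ (see Section~\ref{sec:conv}).

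An algebra $A$ is called \emph{$\KK$-compact} if $\KK_*(A,-)$ commutes with inductive limits. Dadarlat \cite{Da} calls such algebras $\KK$-semiprojective. The main theorem of \cite{Uu} (Theorem 5.5) states that $\nu$ is an isomorphism for $\KK$-compact $A$, also for transformation groupoids. Some hypothesis is needed, by an example of Higson \cite[Example 3.12]{Uu}.

We call $A$ \emph{additive} if $\KK(A,-)$ commutes with countable direct sums, and we use the same word for objects of $\KK^G$. These are the compact objects in the sense of triangulated categories. Our main theorem says that additivity is the exact hypothesis.

\begin{thm}[Comparison]\label{main}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $A$ is additive.
\item $\nu^{A,B}_{X\rtimes G}$ is an isomorphism for every second countable locally compact group $G$, every $G$-space $X$ and every $X\rtimes G$-algebra $B$.
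\item For all $G$ and $B$, the map $\beta^{A,B}_G$ is an isomorphism if and only if $\mu^{A,B}_G$ is.
\item $\beta^{A,B}_G$ is onto for $G=\bigoplus_{\mathbb N}\Z/2\Z$ and every $B$ with trivial action.
\end{enumerate}
\end{thm}

Every $\KK$-compact algebra is additive. The converse holds when $\KK(A,-)$ is half-exact, for instance for nuclear $A$, by the mapping telescope argument. It fails in general, so Theorem~\ref{main} covers strictly more algebras than Uuye's theorem.

\begin{thm}\label{example}
There is a separable $C^*$-algebra $A$ which is additive but not $\KK$-compact. The group $K_0(A)$ has infinite rank, and $A$ does not satisfy the UCT.
\end{thm}

We know of no earlier example of a compact object of $\KK$ outside the bootstrap class. The closest result is due to Bunke and D\"unzinger \cite[Section 8]{BD}, who found a compact \emph{morphism} in $E$-theory whose image under $K$-theory is not compact.

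One may also put the hypothesis on the group.

\begin{thm}\label{groups}
Let $d\in\KK^G(P,\C)$ be a Dirac morphism for $G$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $P$ is additive in $\KK^G$.
\item $\nu^{A,B}_G$ is an isomorphism for all $A$ and $B$.
\item $\nu^{A,B}_G$ is an isomorphism for $A=c_0(\mathbb N)$ and all $B$.
\end{enumerate}
These conditions hold if $G$ has a $G$-compact universal proper space. They also hold for some torsion-free discrete groups which have none.
\end{thm}

Statement (b) is known for almost connected groups \cite[Theorem 4.1]{Uu}. For groups with a $G$-compact manifold model it follows from the dualities of Emerson and Meyer \cite{EM2}. The same authors consider condition (a) in \cite{EM1}, where they remark that they know no group which satisfies it without having a $G$-compact model.

Theorems~\ref{main} and~\ref{groups} rest on a formula for $\nu$ which holds with no hypothesis at all (Theorem~\ref{formula}). They are proved in Section~\ref{sec:comp}. Theorem~\ref{example} is proved in Section~\ref{sec:ex}, which can be read on its own.

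\section{Conventions}\label{sec:conv}
Groups and spaces are second countable, locally compact and Hausdorff, apart from the infinite complexes in Lemma~\ref{cells}. The objects of $\KK^G$ are separable. Tensor products are minimal and crossed products are reduced. The algebra $A$ always carries the trivial action, and $A(Y)=A\otimes C_0(Y)$. We write Kasparov products as compositions and $x\rtimes G$ for the descent of $x$.

Let $\EG$ be a universal proper $G$-space and let $d\in\KK^G(P,\C)$ be a Dirac morphism \cite[Definition 4.5]{MN}. Then
\begin{align*}
\KKH_*(G;A,B)&=\colim_{Y\subseteq\EG\ G\text{-compact}}\KK^G_*(A(Y),B),\\
\KKT_*(G;A,B)&=\KK_*(A,(B\otimes P)\rtimes G).
\end{align*}
A proper $G$-compact space $Y$ has a cut-off projection, with class $\lambda_Y\in K_0(C_0(Y)\rtimes G)$. One sets $\beta(x)=(x\rtimes G)\circ(1_A\otimes\lambda_Y)$, and $\mu$ is composition with $(1_B\otimes d)\rtimes G$. The morphism $1_{C_0(Y)}\otimes d$ is invertible \cite[Section 7]{MN}. Put
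\[
\theta_Y=\bigl((1\otimes d)^{-1}\rtimes G\bigr)\circ\lambda_Y\in K_0((C_0(Y)\otimes P)\rtimes G).
\]
The comparison map of \cite[Definition 5.4]{Uu} is then given by
\begin{equation}\label{nu}
\nu(x)=\bigl((x\otimes1_P)\rtimes G\bigr)\circ(1_A\otimes\theta_Y),\qquad x\in\KK^G_*(A(Y),B).
\end{equation}

For an $X\rtimes G$-algebra $B$, the naive group of $X\rtimes G$ is the colimit of $\KK_*^{X\rtimes G}(A(Z),B)$ over the $G$-compact sets $Z\subseteq X\times\EG$. It has a forgetful map $\F$ to $\KKH_*(G;A,B)$, and $\nu_{X\rtimes G}=\nu_G\circ\F$ (see \cite[Section 5.1]{Uu}).

A compact subgroup is \emph{large} if it is maximal compact in an open almost connected subgroup. We use the following known facts.

\begin{enumerate}[(F1)]
\item The category $\KK^G$ is triangulated and has countable direct sums, so its idempotents split. Tensor products and descent preserve exact triangles and direct sums. A homological functor which preserves direct sums takes homotopy colimits of sequences to colimits. The closed union of an increasing sequence of ideals is its homotopy colimit. See \cite[Sections 2, 3]{MN} and \cite[Section 1.6]{Ne}.
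\item The map $\nu^{\C,B}_G$ is always an isomorphism \cite[Theorem 5.2]{MN}. By its construction in \cite[Section 6]{MN}, $P$ lies in the localizing subcategory generated by objects $R_K$, for $K$ large, which satisfy $\KK^G_*(R_K,B)\cong K_*(B\rtimes K)$.
\item Let $G$ be almost connected, with maximal compact subgroup $K$. Then $G/K$ is a universal proper space \cite{Ab}, the restriction map $\KK^G(P,B)\to\KK^K(P,B)$ is bijective \cite[5.7, 5.8]{Ka}, and $\nu_G^{A,B}$ is bijective for all $A$ and $B$ \cite[Theorem 4.1]{Uu}.
\item Let $U\subseteq G$ be an open subgroup. Restriction to $D\subseteq\Ind_U^GD$ is an isomorphism $\KK^{X\rtimes G}(\Ind_U^GD,B)\cong\KK^{X\rtimes U}(D,B)$. The algebra $(D\otimes B)\rtimes U$ is a full corner in $((\Ind_U^GD)\otimes B)\rtimes G$. See \cite[Section 3]{MN}.
\end{enumerate}

\section{A formula for the comparison map}
The aim of this section is the following.

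\begin{thm}\label{formula}
For every $G$ there is a sequence $P_1\to P_2\to\cdots$ of additive objects of $\KK^G$, with homotopy colimit $P$, such that
\[
\KKH_*(G;A,B)\cong\colim_n\KK_*(A,(B\otimes P_n)\rtimes G)
\]
for all $A$ and $B$. Under this isomorphism, $\nu$ is induced by the canonical morphisms $\delta_n:P_n\to P$.
\end{thm}

The $P_n$ will be duals of finite $G$-complexes. Explicit duals of manifolds and of simplicial complexes are constructed in \cite{Ka,KS,EM2}. We only need existence, and for this a formal argument works for every group.

\subsection{Finite complexes}
\begin{lem}[{cf.\ the proof of \cite[Theorem 3.7]{Lu}}]\label{cells}
There is a $G$-CW-complex $Y_\infty=\bigcup_nY_n$, with $Y_0=\emptyset$, having the following properties.
\begin{enumerate}[\rm(i)]
\item $Y_{n+1}$ is obtained from $Y_n$ by attaching at most one cell $G/K\times D^m$, with $K$ large.
\item Every proper $G$-compact space has a $G$-map to $Y_\infty$, unique up to $G$-homotopy.
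\end{enumerate}
\end{lem}
\begin{proof}
Choose an open almost connected subgroup $U_0$, and let $\Delta$ be the barycentric subdivision of the full simplex on the countable set $G/U_0$. Its cell stabilizers are open and almost connected. For compact $H\subseteq G$, the fixed set $\Delta^H$ is nonempty and convex. Filter $\Delta$ by subcomplexes $\Delta_n$, adding at most one orbit of cells at a time.

We construct $Y_n$ together with $G$-maps $Y_n\to\Delta_n$ which are weak equivalences on $H$-fixed sets for all compact $H$. Let the next cell of $\Delta$ be $G/U\times D^m$, and let $K\subseteq U$ be maximal compact. The attaching map $S^{m-1}\to\Delta_n^K$ lifts up to homotopy to $Y_n^K$. Attach $G/K\times D^m$ along a cellular lift, and use the homotopy to extend the map. The fibres of $(G/K)^H\to(G/U)^H$ are contractible by (F3), and the target is discrete. So the gluing lemma completes the induction.

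Thus $Y_\infty^H$ is weakly contractible for every compact $H$. By \cite[Theorems 1.9 and 3.7]{Lu}, $Y_\infty$ is universal for the $G$-spaces which have a numerable cover by invariant open sets mapping to orbits with compact stabilizer. Proper $G$-compact spaces have such covers \cite{CEM}.
\end{proof}

Each $Y_n$ is proper and $G$-compact, and the maps and homotopies in (ii) land in some $Y_n$. We may therefore use $Y_\infty$ in place of $\EG$ to compute the naive groups, both for $G$ and for $X\rtimes G$. Attaching a cell gives an extension
\begin{equation}\label{cellext}
0\to C_0(G/K\times\mathbb R^m)\to C_0(Y_{n+1})\to C_0(Y_n)\to0.
\end{equation}
It is equivariantly semi-split: extend functions linearly along the radii of $D^m$, with value $0$ at the centre.

\subsection{Duals}
For $M\in\KK^G$, consider the homological functor
\[
F_M(B)=K_0((M\otimes B)\rtimes G).
\]

\begin{defn}
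A \emph{dual} of $M$ is a pair $(N,\eta)$, with $\eta\in F_M(N)$, such that the following maps are bijective for all $A$ and $B$:
\begin{align}
\KK^G(N,B)&\to F_M(B), & y&\mapsto y_*\eta,\label{D1}\\
\Phi:\KK^G(A\otimes M,B)&\to\KK(A,(B\otimes N)\rtimes G), & x&\mapsto((x\otimes1_N)\rtimes G)\circ(1_A\otimes\eta).\label{D2}
\end{align}
\end{defn}

Suppose that $(N,\eta)$ and $(N',\eta')$ make \eqref{D1} bijective for $M$ and $M'$. A morphism $g:M\to M'$ then determines a unique $g^\vee:N'\to N$ with $(g\otimes1)_*\eta=(1\otimes g^\vee)_*\eta'$. This identity gives $\Phi(g^*x)=g^\vee_*\Phi(x)$, so $\Phi$ is natural in $M$.

\begin{lem}\label{orbit}
If $K$ is large, then $C_0(G/K)$ has a dual.
\end{lem}
\begin{proof}
Let $K$ be maximal compact in the open almost connected subgroup $U$. If $G=U$, take $(P,\theta_{U/K})$. By \eqref{nu}, the map \eqref{D2} is $\nu$. Green's imprimitivity theorem and the Green-Julg theorem identify $F_{C_0(U/K)}(B)$ with $\KK^K(\C,B)$ and $\lambda_{U/K}$ with $1$. So \eqref{D1} becomes $y\mapsto\Res(y)\circ\Res(d)^{-1}$. Both maps are bijective by (F3).

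In general, let $(N_0,\eta_0)$ be a dual of $M_0=C_0(U/K)$ in $\KK^U$. Put $M=\Ind_U^GM_0$ and $N=\Ind_U^GN_0$, and let $\eta$ be the image of $\eta_0$ under the inclusion $(M_0\otimes N_0)\rtimes U\to(M\otimes N)\rtimes G$. The inclusion $D\rtimes U\to D\rtimes G$ is natural in $D\in\KK^G$. Hence \eqref{D1} and \eqref{D2} factor as
\[
\KK^G(N,B)\to\KK^U(N_0,B)\to K_0((M_0\otimes B)\rtimes U)\to F_M(B)
\]
and
\begin{multline*}
\KK^G(A\otimes M,B)\to\KK^U(A\otimes M_0,B)\\
\to\KK(A,(B\otimes N_0)\rtimes U)\to\KK(A,(B\otimes N)\rtimes G).
\end{multline*}
The middle arrows are bijective by the first case, and the outer ones by (F4).
\end{proof}

\begin{lem}\label{triangle}
The objects which have a dual form a triangulated subcategory of $\KK^G$.
\end{lem}
\begin{proof}
They are closed under suspension by Bott periodicity. Let $M_1\to\dots\to M_5$ be five consecutive terms of a rotated exact triangle, and suppose that $M_i$ has a dual $N_i$ for $i\ne3$.

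Call a functor finitely presented if it is a cokernel of a map between corepresentable functors. On a triangulated category, such functors are closed under kernels, cokernels and extensions (Freyd; see \cite[Chapter 5]{Ne}). So $F=F_{M_3}$ has a presentation
\[
\KK^G(L_1,-)\xrightarrow{g^*}\KK^G(L_0,-)\to F\to0.
\]
Let $\eta_0\in F(L_0)$ be the image of the identity, and choose an exact triangle containing $L_2\xrightarrow{e}L_0\xrightarrow{g}L_1$. Since $g_*\eta_0=0$ and $F$ is homological, $\eta_0=e_*\eta_2$ for some $\eta_2\in F(L_2)$. The map $e^*$ descends to $F\to\KK^G(L_2,-)$, and $\eta_2$ defines a left inverse to it. Idempotents split, so $F$ is corepresented by some object $N_3$. This gives \eqref{D1}.

We obtain morphisms $N_5\to\dots\to N_1$ which become exact under every $\KK^G(-,B)$. Consecutive composites therefore vanish. Taking for $B$ the cone of $N_{i+1}\to N_i$, we see that the map from $N_i$ to this cone factors through $N_{i-1}$. It follows that every homological functor makes the sequence exact. Apply this to $\KK(A,(B\otimes-)\rtimes G)$. The Five-Lemma then gives \eqref{D2} for $M_3$.
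\end{proof}

\subsection{Proof of Theorem~\ref{formula}}
By \eqref{cellext} and Lemmas~\ref{orbit} and~\ref{triangle}, $C_0(Y_n)$ has a dual $P_n$. In particular
\begin{equation}\label{corep}
\KK^G_*(P_n,B)\cong K_*((C_0(Y_n)\otimes B)\rtimes G),
\end{equation}
so $P_n$ is additive. The restriction maps dualize to morphisms $P_n\to P_{n+1}$, and the maps $\Phi$ give the stated isomorphism.

Let $\delta_n:P_n\to P$ correspond to $\theta_{Y_n}$ under \eqref{corep}. These morphisms are compatible, because $\theta_{Y_{n+1}}$ restricts to $\theta_{Y_n}$. By \eqref{nu} we have $\nu=(\delta_n)_*\circ\Phi$ on $\KK^G_*(A(Y_n),B)$.

Let $P_\infty$ be the homotopy colimit of the $P_n$. Choose $\delta:P_\infty\to P$ extending the $\delta_n$, and let $C$ be its cone. The map induced by $\delta$ on $K_*((B\otimes-)\rtimes G)$ is $\nu^{\C,B}_G$. By (F2), $K_*((B\otimes C)\rtimes G)=0$ for every $B$. Taking $B=C_0(Y_n)$ gives $\KK^G_*(P_n,C)=0$, whence $\KK^G_*(P_\infty,C)=0$. Taking $B=C_0(G/K)$ gives $\KK^G_*(R_K,C)=0$, whence $\KK^G_*(P,C)=0$. Therefore $\KK^G(C,C)=0$, and $\delta$ is invertible. \qed

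\section{The comparison theorems}\label{sec:comp}

\subsection{Transformation groupoids}
\begin{prop}[{cf.\ \cite{CEO} and \cite[Theorem 5.8]{Uu}}]\label{forget}
If $A$ is additive, then $\F:\KKH_*(X\rtimes G;A,B)\to\KKH_*(G;A,B)$ is an isomorphism.
\end{prop}
\begin{proof}
First let $G$ be almost connected, so that $P$ may be chosen proper. Then \cite[Proposition 5.6]{Uu} shows that $\nu_{X\rtimes G}$ is invertible for $\KK$-compact $A$. That hypothesis enters only once, in the definition of the inverse map $\kappa$. It is used to commute $\KK_*(A,-)$ with the increasing union of the ideals of $(B\otimes P)\rtimes G$ supported on relatively $G$-compact open subsets of $X\times\EG$. By (F1), additivity suffices for this. Since $\nu_G$ is invertible by (F3), so is $\F$.

For general $G$, we prove by induction on $n$ that
\[
\colim_{Z\subseteq X\times Y}\KK_*^{X\rtimes G}(A(Z),B)\to\KK^G_*(A(Y),B)
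\]
is bijective for $Y=Y_n$, where $Z$ runs over the $G$-compact sets. For $Y=G/K$ with $K$ large, this follows from the almost connected case and (F4).

Suppose that $Y_{n+1}=Y_n\cup(G/K\times D^m)$. Take a $G$-compact set $Z''\subseteq X\times G/K$, and a $G$-compact set $Z'\subseteq X\times Y_n$ containing the image of $Z''\times S^{m-1}$. The sets $Z=Z'\cup(Z''\times D^m)$ are cofinal in $X\times Y_{n+1}$. The extension
\[
0\to C_0(Z''\times\mathbb R^m)\to C_0(Z)\to C_0(Z')\to0
\]
is $X\rtimes G$-equivariantly semi-split by the radial formula, and \eqref{cellext} maps to it. Tensor with $A$, take the colimit of the long exact sequences, and apply the Five-Lemma. A final colimit over $n$ proves the proposition.
\end{proof}

\subsection{Proof of the Comparison Theorem \ref{main}}
(a)$\Rightarrow$(b). By Theorem~\ref{formula} and (F1), $(B\otimes P)\rtimes G$ is the homotopy colimit of the algebras $(B\otimes P_n)\rtimes G$. The functor $\KK_*(A,-)$ takes it to a colimit, so $\nu_G^{A,B}$ is bijective. Now apply Proposition~\ref{forget}.

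(b)$\Rightarrow$(c) holds because $\beta=\mu\circ\nu$.

(c)$\Rightarrow$(d) holds because the Dirac morphism of an amenable group is invertible (\cite{HK}, \cite[Section 8]{MN}).

(d)$\Rightarrow$(a). Let $B=\bigoplus B_i$ and let $G_n=(\Z/2\Z)^n\subseteq G$. Then $B\rtimes G=C(\{0,1\}^{\mathbb N},B)$, and $B\rtimes G_n$ consists of the functions of the first $n$ coordinates. A cut-off projection has finite support in $G$, so it lies in some $C_0(Y)\rtimes G_n$. Hence every element in the image of $\beta$ comes from some $\KK(A,B\rtimes G_n)$.

Define $\iota:B\to B\rtimes G$ by $\iota(b)(\chi)=(\chi_ib_i)_i$, and let $x\in\KK(A,B)$. By (d), $\iota_*x$ comes from $B\rtimes G_n$ for some $n$. So its evaluations at $0$ and at $(0,\dots,0,1,1,\dots)$, with $n$ zeros, agree. The first is zero. The second is the component of $x$ in $\KK(A,\bigoplus_{i>n}B_i)$. Thus $\bigoplus\KK(A,B_i)\to\KK(A,B)$ is onto, and it is always injective. \qed

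\subsection{Proof of Theorem \ref{groups}}
(a)$\Rightarrow$(b). If $P$ is additive, then $\KK^G(P,P)=\colim_n\KK^G(P,P_n)$. So there is $\sigma:P\to P_n$ with $\delta_n\sigma=1$. For each $k$, the morphisms $\sigma\delta_k$ and $1_{P_k}$ have the same image $\delta_k$ in
\[
\colim_m\KK^G(P_k,P_m)=\KK^G(P_k,P).
\]
Hence, for every functor $F$ from $\KK^G$ to abelian groups, $\sigma$ induces an inverse to $\colim F(P_m)\to F(P)$. Now use Theorem~\ref{formula}.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Take $B=\bigoplus_kC_0(Y_k)$. By \eqref{corep},
\[
\KK_*(c_0(\mathbb N),(B\otimes N)\rtimes G)\cong\prod_i\bigoplus_k\KK^G_*(P_k,N)
\]
naturally in $N$. The diagonal part $\prod_k\KK^G_*(P_k,N)$ is a natural retract of this group. So (c) implies that $\colim_n\KK^G_*(L,P_n)\to\KK^G_*(L,P)$ is bijective for $L=\bigoplus P_k$. Since $P$ is the cone of an endomorphism of $\bigoplus P_k$, the same holds for $L=P$. Thus $P$ is a retract of some $P_n$, and it is additive.

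Finally, suppose that some $G$-compact $Y$ satisfies
\begin{equation}\label{attained}
\KK^G_*(A(Y),B)\xrightarrow{\ \cong\ }\KKH_*(G;A,B)\quad\text{for all }A,B.
\end{equation}
Then $\nu^{c_0(\mathbb N),B}_G$ is a product of copies of $\nu^{\C,B}_G$, so (c) holds by (F2). This applies when $\EG$ is $G$-compact, and also in the following example. \qed

\begin{ex}
There is a finite flag complex $L$ with $\widetilde K^*(L)=0$ and $\widetilde H_*(L;\Z)\ne0$. Indeed, Adams \cite[Theorem 1.7]{Ad} constructs a $K$-theory equivalence between mod $p$ Moore spaces of different dimensions, and we may take $L$ homotopy equivalent to its mapping cone.

Let $G$ be the Bestvina-Brady group of $L$ \cite{BB}. It acts freely on a locally finite $\mathrm{CAT}(0)$ cube complex, which is a model for $\EG$, and it preserves a height function. The set $Z_n$ of points with height in $[-n,n]$ is $G$-compact. By the Morse lemma of \cite{BB}, $Z_{n+1}$ is obtained from $Z_n$, up to $G$-homotopy, by attaching two free orbits of cones on $L$. The open cone on $L$ has vanishing $K$-theory, so its function algebra is zero in $\KK$. Hence each restriction $C_0(Z_{n+1})\to C_0(Z_n)$ is a $\KK^G$-equivalence, and \eqref{attained} holds.

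If $G$ had a $G$-compact universal proper space, then $BG$ would be finitely dominated and $G$ would be of type $FP$. By the main theorem of \cite{BB}, this happens only when $L$ is acyclic.
\end{ex}

\section{An additive algebra which is not $\KK$-compact}\label{sec:ex}
We construct an algebra $E$ by imposing infinitely many spectral gap conditions on finitely many generators. A fixed formula widens all these gaps at once, and so defines a compact endomorphism $f$ of $E$ in $\KK$. The algebra of Theorem~\ref{example} is the fibre of $1-f$.

Several of the ideas are borrowed. Separating finite-dimensional representations by a uniform spectral gap goes back to \cite{Wa}; see also \cite{HLS}. The correction formula combines averaging over finite groups, as in \cite{GH}, with gap amplification in the spirit of \cite{Di}. The passage from $f$ to $1-f$ is the usual Fredholm argument.

\subsection{The group}
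Fix a prime $q>10^6$ and a symplectic form $\omega$ on $\Fq^6$. Regard $a\wedge b$ as the matrix $z\mapsto\omega(b,z)a-\omega(a,z)b$. If $W$ is an isotropic subspace, then the product of any two elements of $\Lambda^2W$ is zero. So
\[
1+t\Lambda^2W\subseteq\mathrm{SL}_6(\Fq[t])
\]
is a subgroup isomorphic to $\Lambda^2W$. For $j=2,3$, let $\V_j$ be the set of these subgroups with $\dim W=j$. Each $H\in\V_3$ is isomorphic to $\Fq^3$, and its $q^2+q+1$ lines are exactly the $K\in\V_2$ contained in it.

Inclusion makes $\V_2\sqcup\V_3$ a bipartite graph. By Witt's theorem, $\mathrm{Sp}_6(\Fq)$ is transitive on its edges. Joining two elements of $\V_3$ when they have a common neighbour gives the dual polar graph of type $C_3(q)$. This graph has diameter $3$ and eigenvalues
\begin{equation}\label{eig}
q(q^2+q+1),\qquad q^2+q-1,\qquad-1,\qquad-(q^2+q+1);
\end{equation}
see \cite[Theorem 9.4.3]{BCN}.

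Let $S$ be the union of the $H\in\V_3$, and let $\Gamma$ be the group generated by $S$. For a symplectic basis $a_i,b_i$, the elements $1+t\,a_1\wedge a_2$ and $1+t\,b_1\wedge b_2$ act on the span of $a_1,b_2$ as
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$.
The product of these matrices has trace $2+t^2$, so $\Gamma$ is infinite. It is residually finite, by reduction modulo powers of $t$. Hence $\Gamma$ has infinitely many pairwise inequivalent irreducible finite-dimensional unitary representations $\pi_1,\pi_2,\dots$.

Choose $H\in\V_3$ uniformly at random, and then a line $K\subseteq H$ and an element $s\in H$ uniformly and independently. We write $\Ex$ for the expectation, and $|\zeta|=(\Ex\|\zeta\|^2)^{1/2}$ for a random vector $\zeta$. A symbol such as $\Ex_{s\in H}$ denotes the uniform average over the indicated set.

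\begin{lem}\label{mix}
Let $\phi$ and $c$ be functions from $\V_2$ and $S$, respectively, to a Hilbert space. Put $c_H=\Ex_{s\in H}c(s)$. Then
\begin{enumerate}[\rm(i)]
\item $|\Ex_{K\subseteq H}\phi(K)-\Ex\phi|^2\le\frac2q|\phi|^2$;
\item $|c_H-\Ex c|^2\le\frac2q|c|^2$;
\item $|\Ex_{y\in sK}c(y)|^2\le|c_H|^2+\frac1q|c|^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\mathsf A$ be the adjacency matrix of the dual polar graph. The two-step random walk on $\V_3$ has transition matrix
\[
\frac{\mathsf A+q^2+q+1}{(q+1)(q^2+q+1)}.
\]
By \eqref{eig}, its norm on functions of mean zero is $2q/(q^2+q+1)\le2/q$.

(ii) Apply (i) to $\phi(K)=q^{-3}c(1)+(1-q^{-3})\Ex_{s\in K\setminus\{1\}}c(s)$. Here $\Ex_{K\subseteq H}\phi(K)=c_H$ and $|\phi|\le|c|$.

(iii) Expand $c|_H$ in characters. Averaging over the cosets of $K$ keeps the characters which are trivial on $K$. A nontrivial character is trivial on a proportion $(q+1)/(q^2+q+1)\le1/q$ of the lines.
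\end{proof}

\begin{defn}
A \emph{system} in a $C^*$-algebra $D$ is a family $v=(v_s)_{s\in S}$ of contractions with $v_{s^{-1}}=v_s^*$. Its \emph{mean} is the self-adjoint contraction $h(v)=\Ex v_s$. For a unitary representation $\pi$ of $\Gamma$, we write $v\otimes\pi$ for the system $(v_s\otimes\pi(s))_s$.
\end{defn}

\begin{lem}[{cf.\ \cite{Zu}}]\label{T}
If $\pi$ is a unitary representation of $\Gamma$, then $\spec h(\pi)\subseteq[0,4/q]\cup\{1\}$. The eigenspace for $1$ is the space of invariant vectors.
\end{lem}
\begin{proof}
The operator $h=h(\pi)$ is the average over $H$ of the projections onto the $H$-invariant vectors. This gives $h\ge0$ and the last claim. For $c(s)=\pi(s)\xi-\xi$, Lemma~\ref{mix}(ii) reads $\langle(h-h^2)\xi,\xi\rangle\le\frac4q\langle(1-h)\xi,\xi\rangle$.
\end{proof}

\subsection{Widening a spectral gap}
Put
\[
I=[-\tfrac14,\tfrac14]\cup[1-\tfrac1q,1],\qquad I'=[-\tfrac13,\tfrac13]\cup[1-\tfrac2q,1].
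\]
If $\spec h(v)\subseteq I'$, let $\Pi(v)$ be the spectral projection of $h(v)$ for the upper interval.

\begin{prop}\label{widen}
There are a matrix algebra $\M$, a rank one projection $p\in\M$, and a map $\Psi$ from systems in any $C^*$-algebra $D$ to systems in $\M\otimes D$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $\Psi$ is norm continuous and commutes with $*$-homomorphisms.
\item For a finite-dimensional unitary representation $\pi$ of $\Gamma$, the systems $\Psi(v\otimes\pi)$ and $\Psi(v)\otimes\pi$ are conjugate by a unitary scalar matrix.
\item If $\spec h(v)\subseteq I'$, then $\spec h(\Psi(v))\subseteq I$ and
\[\|\Pi(\Psi(v))-p\otimes\Pi(v)\|\le\tfrac12.\]
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the formula.} Represent $D$ faithfully on a Hilbert space $\Hs$. Finite sets carry the uniform probability measure. For adjacent vertices $\sigma,\tau$ of $\V_2\sqcup\V_3$, define a contraction
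\[
T_{\sigma\tau}:L^2(\tau,\Hs)\to L^2(\sigma,\Hs),\qquad(T_{\sigma\tau}\zeta)(x)=\Ex_{y\in\tau}\,v_{x^{-1}y}\zeta(y).
\]
Its adjoint is $T_{\tau\sigma}$. Let $\Omega=\{(H,x):x\in H\in\V_3\}$, let $\M$ be the algebra of operators on $L^2(\Omega)$, and let $p$ be the projection onto the constants. For $\zeta\in L^2(\Omega,\Hs)$ write $\zeta_H=\zeta(H,\cdot)$.

Given $K\in\V_2$, choose $\sigma_7\in\V_3$ uniformly. Then choose a walk $K,\sigma_1,\dots,\sigma_7$ uniformly among the walks of length $7$ with these endpoints. Such walks exist, since the dual polar graph has diameter $3$ and we allow backtracking. If $K$ is uniform, then by symmetry each of the seven edges is uniform. Define contractions from $L^2(\Omega,\Hs)$ to $L^2(K,\Hs)$ and to $L^2(H,\Hs)$ by
\[
R_K\zeta=\Ex\bigl[T_{K\sigma_1}T_{\sigma_1\sigma_2}\cdots T_{\sigma_6\sigma_7}\zeta_{\sigma_7}\bigm|K\bigr],\qquad R_H=\Ex_{K\subseteq H}T_{HK}R_K.
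\]
Let $L_s$ be left translation by $s\in H$ on $L^2(H,\Hs)$, and put
\[
V_s=\Ex_{H\ni s}R_H^*L_sR_H.
\]
This is a system in $\M\otimes D$. Its entries are fixed polynomials, without constant term, in the elements of $v$.

Finally, let $g(r)=r/\max(\frac9{10},|r|)$. On $[-1,1]$ this odd function satisfies
\begin{equation}\label{g}
|g(r)|\le1,\qquad|g(r)-r|\le\tfrac1{10},\qquad1-g(r)\le20(1-r)^2.
\end{equation}
The last inequality is trivial for $r\ge\frac9{10}$, and otherwise $1-g(r)\le2(1-r)\le20(1-r)^2$. Define the system $\Psi(v)$ by
\begin{equation}\label{psi}
\begin{pmatrix}0&\Psi(v)_s\\\Psi(v)_s^*&0\end{pmatrix}=g\begin{pmatrix}0&V_s\\V_s^*&0\end{pmatrix}.
\end{equation}

Property (i) is clear. For (ii), let $W$ denote multiplication by $x\mapsto\pi(x)$ on any of our $L^2$-spaces. Then $T_{\sigma\tau}(v\otimes\pi)=W^*(T_{\sigma\tau}(v)\otimes1)W$ and $W(L_s\otimes1)W^*=L_s\otimes\pi(s)$. Hence $V_s(v\otimes\pi)=W^*(V_s(v)\otimes\pi(s))W$. The same holds for $\Psi$, because $\Psi(v)_s$ is $V_s$ times a function of $V_s^*V_s$.

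Now assume that $\spec h(v)\subseteq I'$. Write $h=h(v)$, $\Pi=\Pi(v)$ and $h'=h(\Psi(v))$.

\emph{Step 2: the upper interval.} Let $\xi\in\Pi\Hs$ be a unit vector. We also write $\xi$ for every constant function with this value. For $c(s)=v_s\xi-\xi$ we have
\[
\|\Ex c\|=\|h\xi-\xi\|\le\tfrac2q,\qquad|c|^2\le2-2\langle h\xi,\xi\rangle\le\tfrac4q.
\]
The function $T_{KH}\xi-\xi$ is constant with value $c_H$, and $(T_{HK}\xi-\xi)(x)$ is the average of $c$ over $x^{-1}K$. Parts (ii) and (iii) of Lemma~\ref{mix} give
\[
|T_{KH}\xi-\xi|^2\le\frac{4+8}{q^2},\qquad|T_{HK}\xi-\xi|^2\le\frac{12+4}{q^2}.
\]
So a uniformly random edge moves $\xi$ by at most $4/q$, in either direction. These errors at most add under products of contractions, and averaging does not increase them. Since $L_s\xi=\xi$, we obtain
\begin{equation}\label{err}
|R_K^*\xi-\xi|\le\frac{28}q,\qquad|V_s\xi-\xi|=|V_s^*\xi-\xi|\le\frac{64}q.
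\end{equation}
Apply the last inequality of \eqref{g} to \eqref{psi} and the vector $(\xi,\xi)/\sqrt2$, and average over $s$. The result is
\begin{equation}\label{top}
1-\langle h'\xi,\xi\rangle\le\frac{20\cdot64^2}{q^2}\le\frac1q.
\end{equation}

\emph{Step 3: the lower interval.} Let $m_\sigma:L^2(\sigma,\Hs)\to\Hs$ be the mean value. Put $h_H=\Ex_{s\in H}v_s$ and $Q=\Ex\,m_KR_K$. Let $\zeta\in L^2(\Omega,\Hs)$ be a unit vector. Since $\Ex_{s\in H}L_s=m_H^*m_H$ and $m_HT_{HK}=h_Hm_K$, we have
\[
\langle h(V)\zeta,\zeta\rangle=|m_HR_H\zeta|^2,\qquad m_HR_H\zeta=h_H\,\Ex_{K\subseteq H}m_KR_K\zeta.
\]
Apply Lemma~\ref{mix}(i) to $\phi(K)=m_KR_K\zeta$, and Lemma~\ref{mix}(ii) to $c(s)=v_sQ\zeta$. This gives $|m_HR_H\zeta-hQ\zeta|\le2\sqrt{2/q}$, and therefore
\[
\|h(V)-Q^*h^2Q\|\le4\sqrt{2/q}.
\]
We also have $\|h^2-\Pi\|\le\frac19$. By \eqref{err}, $\|Q^*\xi-\xi\|\le28/q$ for every unit vector $\xi\in\Pi\Hs$, so $\|Q^*\Pi Q-p\otimes\Pi\|\le56/q$. By \eqref{g}, $\|h'-h(V)\|\le\frac1{10}$. Altogether
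\begin{equation}\label{low}
\|h'-p\otimes\Pi\|\le\frac1{10}+4\sqrt{\frac2q}+\frac19+\frac{56}q\le\frac14.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{low}, $h'\ge-\frac14$. Let $\frac14<r<1-\frac1q$. The compression of $h'-r$ to the range of $p\otimes\Pi$ is positive and invertible by \eqref{top}. Its compression to the orthogonal complement is negative and invertible by \eqref{low}. So the Schur complement is invertible, and hence so is $h'-r$. Thus $\spec h'\subseteq I$. In particular $\|\Pi(\Psi(v))-h'\|\le\frac14$, and \eqref{low} gives the rest of (iii).
\end{proof}

\subsection{Proof of Theorem \ref{example}}
For $1\le n\le\infty$, let $E_n$ be the universal $C^*$-algebra, without unit, generated by a system $u$ subject to
\[
\spec h(u\otimes\pi_k)\subseteq I\qquad\text{for all integers }1\le k\le n.
\]
Explicitly, we divide the universal algebra of a system by the ideal generated by the matrix entries of the elements $\varphi(h(u\otimes\pi_k))$, where $\varphi(r)=\operatorname{dist}(r,I)$. Then $E=E_\infty$ is the inductive limit of the $E_n$.

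By Proposition~\ref{widen}(ii) and (iii), $u\mapsto\Psi(u)$ defines compatible $*$-homomorphisms $f:E_n\to\M\otimes E_n$. Form the mapping tori
\[
A_n=\{(a,b)\in E_n\oplus C([0,1],\M\otimes E_n):b(0)=p\otimes a,\ b(1)=f(a)\},
\]
and put $A=A_\infty$. Each $A_n$ is a semi-split extension of $E_n$ by the suspension of $\M\otimes E_n$. Hence $A$ is the inductive limit of the $A_n$. Regarding $[f]$ as an element of $\KK(E,E)$, we get an exact triangle
\begin{equation}\label{torus}
\Sigma E\to A\to E\xrightarrow{1-[f]}E.
\end{equation}

\emph{The algebra $A$ is additive.} Let $B=\bigoplus B_i$, and put
\[
C_*(D)=\KK_*(D,B)\Big/\bigoplus_i\KK_*(D,B_i).
\]
This functor of $D$ is cohomological, being the cokernel of an injective map of cohomological functors. By \eqref{torus}, it suffices to show that $[f]$ acts as zero on $C_*(E)$. Since we may suspend the $B_i$, it is enough to treat degree zero.

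Represent $x\in\KK(E,B)$ by a pair of $*$-homomorphisms $\phi_0,\phi_1:E\to\mathcal M(B\otimes\mathcal K)$ which agree modulo $B\otimes\mathcal K$ \cite[17.6]{Bl}. Discarding finitely many $B_i$ does not change the class of $x$ in $C_0(E)$. So we may assume that $\|\phi_0(u_s)-\phi_1(u_s)\|\le1/q$ for all $s\in S$. The systems
\[
u^r=(1-r)\phi_0(u)+r\phi_1(u),\qquad0\le r\le1,
\]
satisfy $\|h(u^r\otimes\pi_k)-h(u^0\otimes\pi_k)\|\le1/q$ for every $k$. Therefore $\spec h(u^r\otimes\pi_k)\subseteq I'$ for every $k$.

By Proposition~\ref{widen}, $\Psi(u^r)$ satisfies the relations of $E$. We obtain a continuous path of $*$-homomorphisms $\chi_r:E\to\M\otimes\mathcal M(B\otimes\mathcal K)$ from $(1\otimes\phi_0)f$ to $(1\otimes\phi_1)f$. It is constant modulo $\M\otimes B\otimes\mathcal K$. The pairs $(\chi_r,\chi_1)$ form a homotopy from $x\circ[f]$ to a degenerate pair. So $x\circ[f]=0$, as required.

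\emph{The group $K_0(A)$ has infinite rank.} Let $e_k=[\Pi(u\otimes\pi_k)]\in K_0(E)$. Parts (ii) and (iii) of Proposition~\ref{widen} give
\[
f_*e_k=[\Pi(\Psi(u)\otimes\pi_k)]=[\Pi(\Psi(u\otimes\pi_k))]=e_k.
\]
So $e_k$ lifts to $K_0(A)$ by \eqref{torus}. By Lemma~\ref{T}, $u_s\mapsto\overline{\pi_l}(s)$ defines a finite-dimensional representation $\rho_l$ of $E$, and
\begin{equation}\label{pairing}
(\rho_l)_*e_k=\dim(\overline{\pi_l}\otimes\pi_k)^\Gamma=\begin{cases}1&k=l,\\0&k\ne l.\end{cases}
\end{equation}
Hence the lifts of the $e_k$ are linearly independent.

It follows that some homomorphism $K_0(A)\to\bigoplus_{\mathbb N}\mathbb Q$ has infinitely many nonzero components. If $A$ satisfied the UCT, this would lift to a $\KK$-class from $A$ to a direct sum of universal UHF algebras, contradicting additivity.

\emph{The algebra $A$ is not $\KK$-compact.} Otherwise $1_A$ lifts to $\KK(A,A_n)$ for some finite $n$, and $K_0(A_n)\to K_0(A)$ is onto. Then $e_{n+1}$ comes from $K_0(E_n)$. For $k\le n$, Lemma~\ref{T} gives $\spec h(\overline{\pi_{n+1}}\otimes\pi_k)\subseteq[0,4/q]$. So the systems $r\,\overline{\pi_{n+1}}$, for $0\le r\le1$, all satisfy the relations of $E_n$. The composite of $\rho_{n+1}$ with $E_n\to E$ is therefore homotopic to zero. This gives $(\rho_{n+1})_*e_{n+1}=0$, contradicting \eqref{pairing}. \qed

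\end{document}
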